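# Staggered Superconductivity in UPt₃: Exact Results Below the Upper Critical Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The staggered Ginzburg-Landau model of UPt₃ allows branches of $H_{c2}$ to cross for any field direction. We study the nonlinear theory below the crossing, minimizing over all vortex configurations. For an explicit open set of couplings we prove that the $A$, $B$ and $C$ phases all meet the normal state there, for every field direction. For proportional gradient tensors and strong enough phase locking, the problem reduces exactly to that of a one-component superconductor. This gives the free energy near the crossing, both inner transition lines, and their order. When two branches cross, our threshold for the phase locking is sharp. When three cross, the $BC$ line is of first order but carries no latent heat.

---

The heavy fermion metal UPt₃ has three superconducting phases, $A$, $B$ and $C$, which appear to join the normal state at a single point of the $H$-$T$ plane [1,2]. Its order parameter is still debated [3], and the persistence of this point as the field is rotated is a central constraint on theory. Heid, Bazaliy, Martisovits and Cox [4] proposed pairs with center of mass momentum at the three $M$ points of the Brillouin zone. Lattice translations then decouple the linearized Ginzburg-Landau equations, so the branches of $H_{c2}$ can cross in any direction. A crossing, however, establishes only a kink in $H_{c2}$. The nonlinear theory decides whether the $B$ phase reaches the kink or $A$ and $C$ meet directly.

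In this Letter we solve that problem without assuming a vortex lattice. We first prove that $B$ reaches the crossing for all field directions under an explicit inequality, Eq. (8), which involves no tuning of parameters. We then prove an exact reduction from three components to one, Eq. (12). It yields the limiting free energy at the crossing, Eq. (15), and the phase diagrams of Table I. The arguments also cover two-component models without gradient mixing, such as the $E_{2u}$ model in that limit [5] and the model of two nearly degenerate representations [6].

The closest earlier work on the inner lines is that of Garg and Chen [6] and Park and Joynt [7]; see also the review [8]. These authors treat two components and look for the instability of one Abrikosov lattice toward a second, coincident or displaced, lattice. Such a calculation does not exclude other states of lower energy. The related Mueller-Ho problem, which has no phase-locking term, was recently solved within the class of lattices [9]. At zero field, reductions of coupled nonlinear equations to a single one are known [10]. They do not carry over to a magnetic field, where the components can gain energy by separating their vortices.

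Before turning to the model, we recall what is needed about one component. Let $\mathbf p=-i\nabla-2e\mathbf A/\hbar c$ and $h=2|e|H/\hbar c$. We take the field to be uniform, as appropriate to an extreme type-II material. For a positive tensor $K$, the lowest eigenvalue of $\mathbf p\cdot K\mathbf p$ is $\omega(K)=h\sqrt{\det K^\perp}$, where $K^\perp$ is the restriction of $K$ to the plane normal to $\mathbf H$.

We admit all configurations that are periodic, up to a gauge transformation, on a cell of any size and shape. Brackets denote cell averages, infima run over cells as well, and $L[\psi]=\langle\psi^*L\psi\rangle$. With $\mathcal M=\mathbf p\cdot K\mathbf p-\omega(K)\ge0$, define $\beta(\zeta)$ by

$$
\inf_\psi\left\{\frac{\mathcal M[\psi]}{\zeta\,\omega(K)}-\langle|\psi|^2\rangle+\langle|\psi|^4\rangle\right\}=-\frac1{4\beta(\zeta)} .\tag{1}
$$

This is the ordinary bulk problem at $H=H_{c2}/(1+\zeta)$, and a linear change of coordinates removes its dependence on $K$. As $\zeta\to0$, $\beta(\zeta)$ tends to the infimum of $\langle|\psi|^4\rangle/\langle|\psi|^2\rangle^2$ over the lowest Landau level [11]. This infimum, taken over all periodic states, is attained by the triangular lattice [12]. Thus

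$$
\lim_{\zeta\to0}\beta(\zeta)=\beta_A=1.1595\ldots\tag{2}
$$

We write $\psi_0$ for the triangular state, with $\langle|\psi_0|^2\rangle=1$ and $\langle|\psi_0|^4\rangle=\beta_A$.

We now turn to the staggered model [4,13]. Its mean free energy density is

$$
F=\sum_{n=1}^3L_n[\eta_n]+\langle Q\rangle,\qquad L_n=\mathbf p\cdot K_n\mathbf p+\alpha_n,\tag{3a}
$$

$$
Q=\beta_1\sum_n|\eta_n|^4+\beta_2\sum_{n\ne m}|\eta_n|^2|\eta_m|^2+\beta_3\sum_{n\ne m}\eta_n^2\eta_m^{*2}.\tag{3b}
$$

Here $\alpha_3=a_0(T-T_+)$ and $\alpha_1=\alpha_2=a_0(T-T_-)$, with $T_+>T_-$. In the notation of Ref. [4], $K_n$ is the quadratic form $\mu_n(p_x^2+p_y^2)+\mathrm{Re}[\nu_n(p_x+ip_y)^2]+\chi_np_z^2$. We allow any positive tensors. Define

$$
g=\beta_2-\beta_3,\qquad\lambda_0=g/\beta_1,\qquad c_\pm=(\beta_1\pm g)/2,
$$

and assume throughout that $0<g<\beta_1$ and $\beta_3>0$.

Regions I and II of Ref. [4], which give a time-reversal-breaking $B$ phase, are $\beta_3>c_-$ and $\beta_3<c_-$. The experimental estimates quoted there give $0.55<\lambda_0<0.8$. In region I the specific heat jumps narrow this to $\lambda_0<0.6$ and leave $\beta_3$ free.

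With $\rho_n=|\eta_n|^2$, $\rho=\sum_n\rho_n$ and $R_{nm}=\mathrm{Re}\,\eta_n^*\eta_m$, the quartic term has two useful forms:

$$
Q=(\beta_1-g)\sum_n\rho_n^2+g\rho^2+4\beta_3\sum_{n<m}R_{nm}^2,\tag{4a}
$$

$$
Q=Q_0+4(\beta_3-c_-)\sum_{n<m}R_{nm}^2,\qquad Q_0=c_+\rho^2+c_-\Big|\sum_n\eta_n^2\Big|^2 .\tag{4b}
$$

By (4a), setting a component to zero never increases $Q$.

Consider first uniform states. For numbers $u_3\ge u_2\ge u_1$ with $u_3>0$, let $E(u)$ be the maximum of $\sum_nu_n\rho_n-Q_0$. Put $d=\max(\rho_3-\rho_1-\rho_2,0)$. Since $|\sum_n\eta_n^2|\ge d$,

$$
\sum_nu_n\rho_n-Q_0\le\tfrac12(u_3+u_2)\rho-c_+\rho^2+\tfrac12(u_3-u_2)d-c_-d^2 .
$$

Equality holds for $(0,iy,x)$ with $x^2+y^2=\rho$ and $x^2-y^2=d$. Maximizing over $0\le d\le\rho$ gives

$$
E(u)=\begin{cases}\dfrac{u_3^2}{4\beta_1},&u_2\le\lambda_0u_3,\\[3mm]\dfrac{(u_3+u_2)^2}{16c_+}+\dfrac{(u_3-u_2)^2}{16c_-},&u_2\ge\lambda_0u_3 .\end{cases}\tag{5}
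$$

We call the maximizer $\eta^0=(0,iy,x)$. In the first case $y=0$ and $x^2=u_3/2\beta_1$. In the second, $x^2\pm y^2=(u_3\pm u_2)/4c_\pm$. In both,

$$
Q(\eta^0)=E,\qquad\sum_nu_n\rho_n^0=2E .\tag{6}
$$

For other orderings of the $u_n$ we permute the components. With $u_n=-\alpha_n$, Eq. (5) reproduces the zero-field phases of region I [4]. The lower transition $T_*$ occurs at $u_2=\lambda_0u_3$.

We next apply a field in an arbitrary fixed direction and set

$$
\omega_n=\omega(K_n),\qquad u_n=-\alpha_n-\omega_n,\qquad L_n=\mathcal M_n-u_n .\tag{7}
$$

Label the components so that $\omega_2\le\omega_1$, and hence $u_1\le u_2$. The branches $u_3=0$ and $u_2=0$ of $H_{c2}$ cross at a point $(T_t,H_t)$ if $\omega_3>\omega_2$, which we assume. Then $(u_3,u_2)$ are affine coordinates on the $H$-$T$ plane with origin at the crossing.

The components have different Landau levels unless their tensors are proportional. Let $e^{4r_n}\ge1$ be the ratio of the two eigenvalues of $(K_3^\perp)^{-1}K_n^\perp$. We measure the mismatch by $t_n=\tanh r_n$.

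Let $f=\inf F$ and $N_n=\langle\rho_n\rangle$. Phase $A$ has only $\eta_3\neq0$. Phase $C$ is superconducting with $\eta_3=0$. Phase $B$ has both $N_3>0$ and $N_1+N_2>0$. We write $f_A$ and $f_C$ for the infima of $F$ with $\eta_1=\eta_2=0$ and with $\eta_3=0$, respectively.

Our first result is the following. *Suppose that $t_2\le1/2$ and*

$$
\lambda_-\equiv\lambda_0+\frac{2\beta_2}{\beta_1}\,t_2^2\;<\;\lambda_+\equiv\sqrt{\frac{1+\lambda_0}{2\beta_A}} .\tag{8}
$$

*Then the ground state is normal for $u_2,u_3\le0$, is $A$ for $u_3>0>u_2$, and is $C$ for $u_2>0>u_3$. In every closed wedge inside $\lambda_-u_3<u_2<\lambda_+u_3$, it is $B$ at all points sufficiently near the crossing.*

The first three statements follow from $L_n\ge-u_n$ and the remark after Eq. (4), which give

$$
F\ge f_A-u_2(N_1+N_2),\qquad F\ge f_C-u_3N_3 .
$$

The same inequalities show that the ground state is $B$ whenever $f<\min(f_A,f_C)$. It remains to exclude $C$ and $A$ in the wedge.

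For $\eta_3=0$, Eq. (4a) gives $Q\ge c_+\rho^2$, so $f_C\ge-u_2^2/4c_+$. The triangular lattice gives $f_A\le-u_3^2/(4\beta_1\beta_A)$. Hence $f_A<f_C$ for $0<u_2<\lambda_+u_3$.

To exclude $A$, take $\psi_0$ in the lowest level of $K_3$ and any $v$ in the lowest level of $K_2$. For $\eta=(0,iYv,X\psi_0)$ with $X^2=u_3/(2\beta_1\beta_A)$,

$$
F=-\frac{u_3^2}{4\beta_1\beta_A}-Y^2\langle|v|^2\rangle(u_2-\Lambda u_3)+\beta_1Y^4\langle|v|^4\rangle,\tag{9a}
$$

$$
\Lambda=\frac{\beta_2\langle|\psi_0|^2|v|^2\rangle-\beta_3\,\mathrm{Re}\langle\psi_0^{*2}v^2\rangle}{\beta_1\beta_A\langle|v|^2\rangle}.\tag{9b}
$$

If $u_2/u_3$ exceeds $\Lambda$ by a fixed amount, optimizing $Y$ lowers $F$ by at least a fixed multiple of $u_3^2$. By (1) and (2), $f_A$ differs from the first term of (9a) only by $o(u_3^2)$. It therefore suffices to find $v$ with $\Lambda\le\lambda_-$.

Choose coordinates normal to $\mathbf H$ in which $K_3^\perp$ is isotropic, $[p_x,p_y]=i$, and $K_2^\perp\propto\mathrm{diag}(e^{2r_2},e^{-2r_2})$. Let $b=(p_x+ip_y)/\sqrt2$, $\psi_m=b^{\dagger m}\psi_0/\sqrt{m!}$ and $t=t_2$. Functions annihilated by $b+tb^\dagger$ lie in the lowest level of $K_2$. One of them is

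$$
v=e^{-tb^{\dagger2}/2}\psi_0=\sum_{j\ge0}s_j\psi_{2j},\qquad s_0=1,\quad|s_j|^2=\binom{2j}{j}\Big(\frac t2\Big)^{2j}.\tag{10}
$$

For $j\ge1$ and $t\le1/2$ we have $|s_j|^2\le t^{2j}/2\le2t^2\,4^{-j}$.

We also need to control $I_m=\langle|\psi_0|^2|\psi_m|^2\rangle$. The operator $D_z=e^{zb^\dagger-z^*b}$ has the form $e^{i\mathbf w\cdot\mathbf p}$, so $|D_z\psi_0|$ is a translate of $|\psi_0|$. Moreover

$$
D_z\psi_0=e^{-|z|^2/2}\sum_m\frac{z^m}{\sqrt{m!}}\,\psi_m .
$$

Averaging $|D_z\psi_0|^2$ over the circle $|z|^2=m$ shows that $\sup|\psi_m|^2=O(\sqrt m)$, so (10) converges uniformly. The Schwarz inequality gives $\langle|\psi_0|^2|D_z\psi_0|^2\rangle\le\beta_A$. Integrating this against $e^{-|z|^2}d^2z/\pi$ yields $\sum_m2^{-m-1}I_m\le\beta_A$. Since $I_0=\beta_A$,

$$
\sum_{m\ge1}2^{-m}I_m\le\beta_A .\tag{11}
$$

The lattice $\psi_0$ may be rotated by any angle $\phi$ relative to the axes of $K_2^\perp$. This multiplies $s_j$ by $e^{2ij\phi}$. On averaging over $\phi$, $\langle\psi_0^{*2}v^2\rangle$ becomes $\beta_A$, while $\langle|\psi_0|^2|v|^2\rangle$ becomes

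$$
\sum_j|s_j|^2I_{2j}\le(1+2t^2)\beta_A ,
$$

by (11). For some $\phi$ the numerator of (9b) is thus at most $(g+2\beta_2t^2)\beta_A$. Because $\langle|v|^2\rangle\ge1$, we obtain $\Lambda\le\lambda_-$, which completes the proof.

Condition (8) can hold in all directions at once with a wide margin. Suppose the three eigenvalues of $K_3^{-1}K_n$ lie within a factor of two of each other. The same is then true on every plane, so $t_n\le(\sqrt2-1)/(\sqrt2+1)$ and $2t_n^2<0.06$. For $\lambda_0\le0.6$ we have $\lambda_+-\lambda_0>0.23$, and (8) holds up to $\beta_2=3.8\,\beta_1$. For $\lambda_0\le0.8$ we have $\lambda_+-\lambda_0>0.08$, and (8) holds up to $\beta_2=1.3\,\beta_1$. The latter range includes the whole experimentally allowed part of region II, where $\beta_2<\beta_1$.

We now show that the minimization can be done exactly when the phase-locking coupling $\beta_3$ is large enough. Let $L$ be any Hermitian form on a linear space of functions, and define $\beta_L$ by $\inf\{L[\psi]+\langle|\psi|^4\rangle\}=-1/4\beta_L$.

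*Let $u_3\ge u_2\ge u_1\ge0$ with $u_3>0$. Suppose that either (a) $\beta_3\ge\beta_1$, or (b) $\beta_3\ge g$ and $u_1\le2g\rho^0$. Then*

$$
\inf_\eta\Big\{\sum_nu_nL[\eta_n]+\langle Q\rangle\Big\}=-\frac{E(u)}{\beta_L},\tag{12}
$$

*and the infimum is reached within the states $\eta=\eta^0\psi$, whose components share their vortices.*

By (6), the state $\eta^0\psi$ has energy $E\,(2L[\psi]+\langle|\psi|^4\rangle)$, whose infimum is $-E/\beta_L$. For the opposite inequality we use two elementary facts. First, rescaling $\psi$ gives, for $\ell\ge0$ and $q>0$,

$$
\ell L[\psi]+q\langle|\psi|^4\rangle\ge-\frac{\ell^2}{4q\beta_L}.\tag{13}
$$

Second, let $\Psi=\sum_n\sigma_nw_n\eta_n$ with real weights $w_n$, and let a bar denote the average over the signs $\sigma_n=\pm1$. The usual moments of a random-sign sum are

$$
\overline{L[\Psi]}=\sum_nw_n^2L[\eta_n],\qquad\overline{|\Psi|^4}=\Big(\sum_nw_n^2\rho_n\Big)^2+4\sum_{n<m}w_n^2w_m^2R_{nm}^2 .\tag{14}
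$$

In case (a), choose $w_n^2=u_n$. The definition of $E$, applied to all multiples of $\eta$, gives $Q_0\ge(\sum_nu_n\rho_n)^2/4E$. Taking $d=0$ in the maximization that led to (5) gives

$$
E\ge\frac{(u_3+u_2)^2}{16c_+}\ge\frac{u_nu_m}{4c_+}\qquad(n\ne m).
$$

Therefore $\beta_3-c_-\ge c_+\ge u_nu_m/4E$. Comparing (4b) with (14), we find $Q\ge\overline{|\Psi|^4}/4E$ at every point. Equation (13) with $\ell=1$ and $q=1/4E$, applied to each $\Psi$, proves (12).

In case (b), put $\ell_0=2g\rho^0$ and define the weights by

$$
u_n=2(\beta_1-g)\rho_n^0+\ell_0w_n^2 .
$$

If $\rho_n^0>0$, stationarity of $\eta^0$ gives $w_n^2=1$. Otherwise $w_n^2\le1$. For $n=1$ this is the hypothesis, and for $n=2$ it holds because $y=0$ implies $u_2\le\lambda_0u_3=\ell_0$. Equations (4a) and (14) then give $Q\ge(\beta_1-g)\sum_n\rho_n^2+g\,\overline{|\Psi|^4}$. The functional in (12) is consequently at least

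$$
(\beta_1-g)\sum_n\Big\{2\rho_n^0L[\eta_n]+\langle|\eta_n|^4\rangle\Big\}+\overline{\ell_0L[\Psi]+g\langle|\Psi|^4\rangle}.
$$

By (13) this is no smaller than $-[(\beta_1-g)\sum_n(\rho_n^0)^2+g(\rho^0)^2]/\beta_L$, which equals $-E/\beta_L$. This proves (12).

To apply the reduction we distinguish two kinds of crossing. At a *double* crossing, $\omega_1>\omega_2$. Then $u_1<0$ nearby, $\eta_1$ vanishes, and we put $t=t_2$. Two-component models belong to this case once their components are rescaled to have equal self-couplings.

At a *triple* crossing, $\omega_1=\omega_2$, and we put $t=\max(t_1,t_2)$. In the staggered model $K_1$ and $K_2$ are mirror images, so the crossing is triple for $\mathbf H$ in either vertical mirror plane. In the case $\nu_n=0$ singled out in Ref. [4], it is triple for every direction. There $t=0$ for $\mathbf H\parallel c$, and $t=0$ in all directions if $\chi_n/\mu_n$ is independent of $n$.

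*Let $\beta_3\ge g$ at a double crossing, or $\beta_3\ge\beta_1$ at a triple crossing. As the crossing is approached from the superconducting side,*

$$
f=-(1+\Delta)\,\frac{E(u)}{\beta_A},\qquad\limsup|\Delta|\le\Delta_0(t).\tag{15}
$$

*Here $\Delta_0$ depends only on $t$ and the ratios of the $\beta_i$, vanishes at $t=0$, and tends to zero as $t\to0$.*

For the upper bound, take $\eta_n=\eta_n^0v_n/\sqrt{\beta_A}$, where $v_n$ is the state (10) built for $K_n$. Each $v_n$ lies in its own lowest level and equals $\psi_0+O(t)$ uniformly. Hence $F=-[1+O(t)]E/\beta_A$.

For the lower bound, let $\bar u=\max_nu_n>0$, fix $\zeta>0$, and set $\theta=\bar u/(\zeta\omega_3)$. Near the crossing $\theta$ is small and $K_n-\theta K_3$ is positive. Bounding the corresponding operator by its lowest eigenvalue gives

$$
L_n\ge\theta\mathcal M_3-u_n-\delta_n,
$$

$$
\delta_n=\omega_n-\theta\omega_3-\sqrt{\omega_n^2-2\theta\omega_n\omega_3\cosh2r_n+\theta^2\omega_3^2}.
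$$

As $\bar u\to0$, the ratio $\delta_n/\bar u$ tends to $2t_n^2/[\zeta(1-t_n^2)]$.

Put $\tilde u_n=\max(u_n+\delta_n,0)$ and $U=\max_n\tilde u_n$. Near a double crossing $\tilde u_1=0$, so case (b) applies. Since $\mathcal M_3\ge0$, we have $L_n\ge\tilde u_nL$ with the single form $L=\theta\mathcal M_3/U-1$. Equations (12) and (1) now give

$$
f\ge-\frac{E(\tilde u)}{\beta(\zeta U/\bar u)} .
$$

For $t>0$ choose $\zeta=t$. Then $\delta_n=O(t)\bar u$ for the components present, so (5) and $E\ge\bar u^2/4\beta_1$ give $E(\tilde u)=[1+O(t)]E(u)$. The argument of $\beta$ is $O(t)$, and (2) yields (15). For $t=0$ these $\delta_n$ vanish, and we let $\zeta\to0$ after $\bar u\to0$.

The phase diagram at $t=0$ follows from (15). The free energy is concave in the $\alpha_n$, and its derivatives are the densities $N_n$. Convergence of concave functions implies convergence of their derivatives wherever the limit is differentiable. The densities $N_3$ and $N_1+N_2$ are therefore those of $\eta^0/\sqrt{\beta_A}$, up to $o(\bar u)$.

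Table I lists the results. At a double crossing $E$ is continuously differentiable, and four second order lines meet in a true tetracritical point. At a triple crossing the $C$ phase contains two components in quadrature. The function $E$ then has a kink along $u_2=u_3$, so the $BC$ transition is of first order.

Equation (12) also gives exact information far from the crossing. Take $K_1=K_2=kK_3$ with $\lambda_0<k<1$.

- For $\beta_3\ge g$, we have $L_{1,2}\ge\lambda_0L_3+(\lambda_0u_3-u_2)$. Case (b) with weights $(\lambda_0,\lambda_0,1)$ gives $F\ge f_A+(\lambda_0u_3-u_2)(N_1+N_2)$. Thus $\eta_1$ and $\eta_2$ vanish in the entire half plane $u_2<\lambda_0u_3$.
- For $\beta_3\ge\beta_1$, we have $L_3\ge L_2+(u_2-u_3)$. Case (a) with equal weights gives $F\ge f_C+(u_2-u_3)N_3$. Thus $\eta_3$ vanishes for all $H>H_t$.
- On the isotherm $T=T_t$, $L_{1,2}=kL_3$ for every vector potential. For $\beta_3\ge\beta_1$, a $B$ state $(0,iy,x)\psi$ with fixed $y/x$ is then a ground state at all fields, even when screening is included.

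The threshold $\beta_3\ge g$ cannot be lowered. Take $t=0$, and let $\tau_{\mathbf w}$ be the magnetic translation, which preserves the Landau level. It equals $e^{i\mathbf w\cdot\mathbf p}$ times a plane wave whose wave vector is odd in $\mathbf w$ and normal to it. For small $\mathbf w$ commensurate with the lattice, insert into (9) the function

$$
v=\big(e^{i\phi}\tau_{\mathbf w}+e^{-i\phi}\tau_{-\mathbf w}\big)\psi_0/\sqrt2
$$

and average over $\phi$. Write $n_0=|\psi_0|^2$, let a prime denote $\mathbf w\cdot\nabla$, and put $S=\langle n_0'^{\,2}\rangle>0$. The average of $\langle|v|^2\rangle$ is 1. To second order in $\mathbf w$, the other two averages are

$$
\langle n_0(\mathbf r)\,n_0(\mathbf r+\mathbf w)\rangle=\beta_A-S/2,
$$

$$
\mathrm{Re}\big\langle\psi_0^{*2}\,(e^{i\mathbf w\cdot\mathbf p}\psi_0)(e^{-i\mathbf w\cdot\mathbf p}\psi_0)\big\rangle=\beta_A+\tfrac12\langle n_0n_0''-n_0'^{\,2}\rangle=\beta_A-S .
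$$

The numerator of (9b) therefore averages to $g\beta_A-(g-\beta_3)S/2+O(w^4)$. If $\beta_3<g$, some $v$ has $\Lambda<\lambda_0$, and (15) fails on the line $u_2=\lambda_0u_3$.

At a double crossing with $t=0$, Eq. (15) thus holds *if and only if* $\beta_2\le2\beta_3$. For zero-momentum singlet pairs in weak coupling, $Q$ is a Fermi surface average of $|\sum_n\varphi_n\eta_n|^4$. With real basis functions $\varphi_n$ of different symmetry this gives $\beta_2=2\beta_3$, exactly at the threshold.

The analysis has several limitations. It is a mean-field theory of a single antiferromagnetic domain. Condition (8) guarantees that all four phases meet, but it does not fix the order of the inner transitions or exclude further transitions inside a phase. The orders in Table I refer to the limiting free energy at $t=0$. For small $t>0$ we control the free energy but not the exact nature of its singularities. For a triple crossing with $\beta_3<\beta_1$, the $BC$ line remains undetermined.

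The exact solution suggests two experimental tests, best made with $\mathbf H\parallel c$. First, for $\beta_3\ge g$ and $t=0$ the $AB$ line leaves the crossing along $u_2=\lambda_0u_3$. Its tangent there must reach $H=0$ precisely at $T_*$, with no adjustable parameter.

Second, at a triple crossing with $\beta_3\ge\beta_1$ the $BC$ line leaves horizontally, because $u_3-u_2$ does not depend on $T$. On each side of it two components have density $a_0(T_t-T)/(4c_+\beta_A)$. The entropy $-a_0\sum_nN_n$ is therefore continuous to leading order, whereas the magnetization $-\sum_n\omega_nN_n/H$ jumps. Using $\omega_3-\omega_2=a_0(T_+-T_-)$ at $H_t$, we find

$$
M_C-M_B=\frac{\Delta C}{T_t}\,\frac{(T_+-T_-)(T_t-T)}{2H_t},\tag{16}
$$

where $\Delta C=T_ta_0^2/(2c_+\beta_A)$ is the specific heat jump on cooling through the crossing. The double crossing of Table I has no such jump. Dilatometry has been interpreted as showing four second order lines [2]. A magnetization measurement that excluded the jump (16) would rule out the single-domain staggered model with $\nu_n=0$ and $\beta_3\ge\beta_1$.

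**Table I.** Ground states near the crossing for $t=0$, to leading order. Each vector multiplies one triangular lattice $\psi_0$. At a triple crossing, components 1 and 2 may be exchanged.

| | Double crossing, $\beta_3\ge g$ | Triple crossing, $\beta_3\ge\beta_1$ |
|---|---|---|
| Phase $A$ | $(0,0,1)$ | $(0,0,1)$ |
| Phase $B$ | $(0,iy,x)$ | $(0,iy,x)$ |
| Phase $C$ | $(0,1,0)$ | $(1,i,0)$ |
| $AB$ line | $u_2=\lambda_0u_3$, second order | $u_2=\lambda_0u_3$, second order |
| $BC$ line | $u_3=\lambda_0u_2$, second order | $u_3=u_2$, first order |
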